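# A short proof of the classification of oligomorphic groups with unlabelled growth below 2ⁿ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodor classified the closed oligomorphic groups whose number of orbits on $n$-sets is not bounded below by $2^n/p(n)$ for any polynomial $p$. We give a short proof from Cameron's 1976 theorem on highly set-transitive groups and textbook stability theory. It does not use the structure theorems of Simon, Braunfeld, Lachlan or Ivanov. We also correct one clause of the statement.

## 1. The theorem

Groups are permutation groups on countable sets, taken up to isomorphism of permutation groups. Let $u_n(G)$ and $o_n(G)$ count the orbits of $G$ on $n$-sets and on $n$-tuples. The group is *oligomorphic* if these numbers are finite, and *set-transitive* if $u_n(G)\le 1$ for all $n$.

Let $\gamma_d$ be the positive solution of $x^{-1}+\dots+x^{-d}=1$, so $1=\gamma_1<\gamma_2<\dots<2$. Among closed oligomorphic groups we define two kinds of classes.

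- $G\in\mathcal S_\infty$ if there is no positive polynomial $p$ with $u_n(G)\ge 2^n/p(n)$ for all $n$.
- $G\in\mathcal S_d$ if $\limsup u_n(G)^{1/n}\le\gamma_d$. Thus $\mathcal S_d\subseteq\mathcal S_\infty$.

**Basic groups.** Let $H$ be set-transitive on a finite set $\Delta$. Put $W(H)=H\wr\operatorname{Aut}(\mathbb Q,<)$, acting on $\Delta\times\mathbb Q$.

Fix an irrational $r$ and an involution $\tau$ of $\mathbb Q$ that exchanges the two sides of $r$ and is increasing on each. For $\sigma\in\operatorname{Sym}(\Delta)$ normalizing $H$, let $\tau_\sigma$ send $(x,q)$ to $(x,\tau q)$ if $q<r$, and to $(\sigma x,\tau q)$ if $q>r$. Put $R(H,\sigma)=\langle W(H),\tau_\sigma\rangle$.

The *basic groups* are $W(H)$ and $R(H,\sigma)$, of *fibre size* $|\Delta|$, and the trivial group $\mathbf 1$ on one point, of fibre size 1.

**Operations.** A group is *built from* given groups if it arises from them by finitely many of the following operations:

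- finite direct products, acting on disjoint unions;
- $K\mapsto K\wr\operatorname{Sym}(\omega)$;
- passing to a finite-index supergroup.

These operations preserve closedness. A group built from $\mathbf 1$ is *hereditarily cellular*.

**Lifts.** Let $X^*$ be a finitely coloured set. For each $a\in X^*$ take a group $F_a\le\operatorname{Sym}(C_a)$ and an action $\phi_a$ of $F_a$ on a nonempty finite set $\tilde C_a$, with kernel $B_a$. These data depend only on the colour of $a$. Let $\Lambda$ be the group of all permutations
$$(x,a)\mapsto(g_ax,\,g^*a)$$
of $\bigsqcup C_a$ with $g_a\in F_a$ and $g^*$ colour-preserving. Replacing each $g_a$ by $\phi_a(g_a)$ defines a homomorphism $\phi:\Lambda\to\operatorname{Sym}(\bigsqcup\tilde C_a)$ with kernel $\prod B_a$.

The *lift* of $\tilde G\le\phi(\Lambda)$ is $\phi^{-1}(\tilde G)$. Let $G^*$ be the group that $\tilde G$ induces on $X^*$. We call $\tilde G$ a *linked cover* of $G^*$ if:

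- for $a,b$ of the same colour and $f\in F_a$, the map $(v,a)\mapsto(\phi_a(f)v,b)$ extends to an element of $\tilde G$;
- no nonidentity element of $\tilde G$ is supported on a single $\tilde C_a$.

The lift of a linked cover is the group written $\mathcal L(\tilde G,G^*,D)$ in [B25].

**Theorem** (Bodor [B25, Theorem 7.10], with (5) corrected). *For $d\in\{1,2,\dots,\infty\}$ and a group $G$, the following are equivalent.*

1. *$G\in\mathcal S_d$.*
2. *$G$ is the lift of a linked cover $\tilde G$ of $G^*$, with $\tilde G$ and $G^*$ hereditarily cellular. For each $a$, either $|C_a|=1$, or $B_a,F_a\in\mathcal S_d$ and both act set-transitively on the parts of one invariant partition of $C_a$ into finite sets.*
3. *$G$ is built from basic groups of fibre size at most $d$.*
4. *$G$ arises from $\mathbf 1$ and groups $W(H)$ of fibre size at most $d$ by finite direct products, wreath products with $\operatorname{Sym}(\omega)$, and closed supergroups.*
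5. *$G$ is a closed supergroup of $\bigl(\prod_{a\in X^*}\Gamma_a\bigr)\rtimes N$. Here $N\le\operatorname{Sym}(X^*)$ is hereditarily cellular and permutes the factors. Each $\Gamma_a$ is $\mathbf 1$ or a group $W(H)$ of fibre size at most $d$, and depends only on the $N$-orbit of $a$.*

In [B25] the covers in (2) are described by a recursion. We recover that wording at the end of Section 6.

### Previous work

Cameron [C76] classified the case $u_n=1$, and Falque and Thiéry [FT] the case of polynomial growth. The only proof of the full theorem that I know is Bodor's. It rests on four bodies of work:

- Simon's structure theorem [S], obtained by gluing definable orders;
- Braunfeld's growth dichotomy for stable structures [Br], which uses Baldwin–Shelah [BS];
- Lachlan's classification [L] and its refinement [B24];
- Ivanov's classification of the finite covers of the reducts of $(\mathbb Q,<)$ [I].

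Bodor then analyses descending chains and normal pairs of these covers, using the list of finite set-transitive groups. He treats finite covers of hereditarily cellular groups separately.

### What is new

The proof below cites none of those four, and no lemma of [B25]. There are three simplifications.

1. We choose a definable ordered set whose finite fibre group is as small as possible. Then $G$ contains a copy of $W(H)$ *supported on that set* (Lemma 2). This replaces the theory of finite covers.
2. These local subgroups make each connected union of such sets set-transitive on its fibres, so Cameron's theorem applies directly (Proposition 4). This replaces the gluing of orders and the analysis of chains and normal pairs.
3. One count of types and one induction handle the stable quotient together with its finite covers (Proposition 7).

Several ideas are borrowed, and are proved here in full. Lemmas 1, 3 and 5 adapt local arguments of Simon [S]. Taking connected unions of supports is familiar from Jordan groups. The forking dichotomy in Proposition 7 goes back to [BS] (see also [BL]), and the count (B) below resembles one in [BBH]. The conclusion of Proposition 7 is essentially due to [L, Br, B24].

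### The correction

In the July 2025 version of [B25], clause (5) asks that $G$ contain a finite direct product of groups $\Gamma\wr N$, where $\Gamma$ is $\mathbf 1$ or some $W(H)$ and $N$ is hereditarily cellular. This is too strong.

Take $G=(\operatorname{Aut}(\mathbb Q,<)\times\mathbf 1)\wr\operatorname{Sym}(\omega)$ on $(\mathbb Q\cup\{*\})\times\omega$. It satisfies (3) with $d=1$. If it contained such a product, some factor $\Gamma\wr N$ would move a point $(*,n)$. Any element of $G$ that moves $(*,n)$ moves every point of $\mathbb Q\times\{n\}$.

If $\Gamma=\mathbf 1$, this factor preserves a partial order with an infinite chain, although hereditarily cellular groups are stable. If $\Gamma=W(H)$, the copy of $\Gamma$ that moves $(*,n)$ is transitive on its support, although that support meets both orbits of $G$. Both cases are impossible.

## 2. Tools

We write $G_A$ for the pointwise stabilizer of $A$, and $G^Y$ for the group induced on $Y$ by its setwise stabilizer. We write $G[Y]$ for the group of elements of $G$ supported on $Y$. The union of the finite $G_y$-orbits is $\operatorname{acl}(y)$.

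An oligomorphic group $K$ on $Z$ makes $Z$ an $\omega$-categorical structure, whose relations are the $K$-invariant ones. Types over a finite set $A$ are $K_A$-orbits. We call $K$ *stable* if this structure is stable. Hereditarily cellular groups are stable, since the three operations preserve interpretability in a pure set.

### Classical results used

**Cameron's theorem** [C76]. The closure of a set-transitive group on a countably infinite set is the automorphism group of $\mathbb Q$ with one of five structures: the order, the betweenness relation, the cyclic order $\mathrm{cyc}$, the separation relation, or no structure.

The second and fourth groups contain the first and third with index 2. Their remaining elements reverse the cyclic order and fix at most two points. An automorphism of $(\mathbb Q,\mathrm{cyc})$ is either increasing or has an irrational *break*: it is increasing on each side of the break, and maps the left side above the right side. Those with a break form the double coset $\operatorname{Aut}(\mathbb Q,<)\,\tau\operatorname{Aut}(\mathbb Q,<)$.

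**Neumann's lemma** (see [C90]). If $S,T$ are finite and every point of $S$ has an infinite $K$-orbit, then $gS\cap T=\emptyset$ for some $g\in K$.

**Shelah's dichotomy** ([Sh, II.4]; for this one-variable form see [S15, Theorem 2.67 and its proof] and [S, §2.2]). If $K$ is unstable, at least one of the following holds.

- Some formula $\varphi(x,\bar y)$, with $x$ a single variable, has the independence property.
- For some finite $A$, there is a $K_A$-invariant strict partial order on $Z$ with arbitrarily long chains.

**Basic stability theory** ([Sh], [P, Chapter 1]). A structure is unstable exactly when some formula linearly orders an infinite indiscernible sequence of tuples. In a stable structure, every infinite indiscernible sequence is indiscernible as a set.

Two tuples have the same *strong type* if they are equivalent under every invariant equivalence relation with finitely many classes. In a stable structure, forking independence over $\emptyset$, written $\perp$, is invariant, symmetric, monotone and transitive. Moreover:

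- $x\perp x$ if and only if $x$ has a finite orbit;
- every strong type has a realization independent from any given finite tuple;
- (*stationarity*) the strong types of the members of an independent family determine the strong type of the family.

For closed oligomorphic $K$, let $K^\circ$ be the subgroup preserving every strong type. By back-and-forth, its orbits on tuples are the strong types, and there are finitely many of each length. So $K^\circ$ is closed, normal and oligomorphic.

It is the *smallest* such subgroup. Indeed, the orbits on $Z^n$ of a normal oligomorphic subgroup $N$ form a finite invariant partition. Hence $K^\circ$ preserves each of these orbits, and so lies in the closure of $N$.

### Two counting principles

Let $G$ act on $X$, let $|A|=k$, and let $v_n$ count the $G_A$-orbits on $n$-subsets of $X\setminus A$. Adjoining $A$ to such a subset gives
$$v_n\le(n+k)^k\,u_{n+k}(G).\tag{2.1}$$
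Consequently:

**(A)** *If $G\in\mathcal S_\infty$, there is no $c>0$ with $v_n\ge c2^n$ for all $n$.*

Call an oligomorphic group $K$ *thin* if, for some $c$, we have $o_n(K)\le(cn)^n$ for infinitely many $n$. Every group in $\mathcal S_\infty$ is thin. This is clear on a finite set. On an infinite set, $o_n\le n^nu_n$, and $u_n<2^n$ infinitely often.

**(B)** *If $K$ is thin, there is no $k$ such that, for all large $m$, the pointwise stabilizer of some set of at most $km$ points has at least $m^2$ orbits on points.*

Otherwise, list such a set as a $km$-tuple and append $n-km$ arbitrary points. This gives $o_n\ge m^{2(n-km)}$. Taking $m=\lfloor n/(4k)\rfloor$ gives $o_n\ge m^{3n/2}$ for all large $n$, contradicting thinness.

## 3. Lines and charts

Throughout Sections 3 and 4, $G\in\mathcal S_\infty$ acts on $X$, and $A,B$ are finite subsets of $X$.

A *line over $A$* is a $G_A$-orbit $D$ with a $G_A$-invariant total preorder $\le$ that has more than one equivalence class. The classes $[x]$ are its *fibres*.

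By transitivity there is no first or last fibre. If one fibre had an immediate successor, all would, and $G_A$ would have infinitely many orbits on pairs. So the fibres are ordered like $\mathbb Q$.

The fibres are finite. Otherwise, for each of the $2^{n-1}$ compositions $n=n_1+\dots+n_j$, we could choose $n_i$ points from the $i$-th of $j$ increasing fibres, contradicting (A).

**Lemma 1.** *Let $D$ be a line over $A$, and let $B\supseteq A$. Delete from $D$ the fibres that meet $B$. Each remaining interval is a $G_B$-orbit, and hence a line over $B$.*

We call these intervals the *pieces* of $D$ over $B$.

*Proof.* We first note:

$(*)$ Two distinct orbits of the stabilizer of a finite set cannot both be cofinal in an invariant total preorder that has no greatest element.

If $P,Q$ were such orbits, every word in $\{P,Q\}^n$ would be realized by a strictly increasing sequence, contradicting (A).

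By induction we may assume $B=A\cup\{b\}$. Suppose $I$ is a nonempty proper $G_B$-invariant initial segment of $D$. We claim that
$$b\in D\quad\text{and}\quad\{y:y<b\}\subseteq I\subseteq\{y:y\le b\}.$$
For $g\in G_A$ put $I_{gb}=gI$. This is well defined, and these segments cover $D$.

Suppose $b\notin D$. Attach to each $p\in G_Ab$ the segment $I_p$, and to each $x\in D$ the segment $\{y:y\le x\}$. Inclusion of segments totally preorders $G_Ab\cup D$. Both orbits are cofinal and there is no greatest element, contradicting $(*)$. So $b\in D$.

Suppose $I$ contains a point strictly above $b$. Then every $x\in D$ has points strictly above it both inside and outside $I_x$. So we can choose $x_1<\dots<x_n$ with arbitrary truth values for the $n-1$ statements $x_{i+1}\in I_{x_i}$. This contradicts (A). Symmetrically, $I$ omits no point strictly below $b$. The claim follows.

Now let $J$ be a remaining interval and $P\subseteq J$ a $G_B$-orbit. The downward closure of $P$ is either $D$ or a segment as in the claim. In either case $P$ is cofinal in $J$. By $(*)$, $P=J$. ∎

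The *fibre group* of a line over $A$ is the finite group $(G_A)^{[x]}$. Passing to a piece replaces it by a subgroup. Call the line a *chart* if this subgroup is never proper.

Every line contains a chart: take a piece whose fibre group has least order. Pieces of charts and $G$-translates of charts are charts.

**Lemma 2.** *Let $D$ be a chart over $A$, with fibre group $H$ on a fibre $\Delta$ of size $k$. Then $H$ is set-transitive, $G[D]=W(H)$, and $\liminf u_n(G)^{1/n}\ge\gamma_k$.*

*Proof.* Call the restriction to $\Delta$ of an element of $G_A$ a *frame*. Each fibre is the image of exactly $|H|$ frames. Choosing one frame for each fibre identifies $D$ with $\Delta\times\mathbb Q$ so that $(G_A)^D\le H\wr\operatorname{Aut}(\mathbb Q,<)$.

Let $J$ be a piece over $B$. Then $G_B$ is transitive on the fibres of $J$, and induces a group of order $|H|$ on each. So *$G_B$ is transitive on the frames with image in $J$*.

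Take $w\in H\wr\operatorname{Aut}(\mathbb Q,<)$, extended by the identity outside $D$. Take a finite $B\supseteq A$ disjoint from $D$, and frames $e_1,\dots,e_n$ with strictly increasing images. We find, by induction on $n$, an element $g\in G_B$ with $ge_i=we_i$ for all $i$.

Suppose $g$ works for $i<n$. Let $B'$ consist of $B$ and the images of $we_1,\dots,we_{n-1}$. Both $ge_n$ and $we_n$ have image in the last piece over $B'$. So an element of $G_{B'}$ carries $ge_n$ to $we_n$, which completes the induction.

Since $G$ is closed, $w\in G$. Thus $G[D]=(G_A)^D=H\wr\operatorname{Aut}(\mathbb Q,<)$.

Let $v_n$ count the orbits of this group on $n$-subsets of $D$. Removing the last occupied fibre gives $v_n=\sum_{i=1}^k u_i(H)v_{n-i}$ for $n\ge k$. By induction,
$$v_n\ge\lambda^{n-k}\quad\text{whenever }\lambda\ge1\text{ and }\sum_{i=1}^k u_i(H)\lambda^{-i}\ge1.$$
If some $u_i(H)\ge2$, then $\lambda=2$ qualifies, contradicting (A). So $H$ is set-transitive. Taking $\lambda=\gamma_k$ and using (2.1) gives the last assertion. ∎

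**Lemma 3.** *In any line, $[x]=\{y\in X:x\in\operatorname{acl}(y)\}$. So the fibre of $x$ does not depend on the line.*

*Proof.* Let $D$ be a line over $A$ containing $x$. If $y\notin[x]$, Lemma 1 gives $x\notin\operatorname{acl}(y)$. For the converse it suffices, by symmetry, to prove $[x]\subseteq\operatorname{acl}(x)$.

Put $E=[x]\cap\operatorname{acl}(x)$, and suppose $y\in[x]\setminus E$. Since $G_E$ has finite index in $G_x$, the points of $[x]\setminus E$ have infinite $G_E$-orbits. Also $E$ misses $A\cup\{y\}$. So Neumann's lemma gives $g\in G_E$ such that $g[x]$ misses $A\cup\{y\}$.

Now $g[x]$ is the fibre of $x$ in the line $gD$. By Lemma 1 applied to $gD$, the $G_{A\cup\{y\}}$-orbit of $x$ is infinite. But that orbit lies in the finite set $[y]=[x]$, a contradiction. ∎

## 4. Cells

Join two points of $X$ when they lie in a common chart. The connected components are the *cells*, and they form an invariant partition of $X$. A point in no chart is a one-point cell. Every other cell is infinite and, by Lemma 3, is invariantly partitioned into fibres of one finite size.

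**Proposition 4.** *Let $C$ be an infinite cell. Then $G[C]$ contains a basic group that has the same fibres as $C$ and has finite index in $G^C$.*

*Proof.* Let $V$ be the set of fibres in $C$. We identify a subset of $V$ with its union.

*Step 1: the action on $V$ is set-transitive, but not dense in $\operatorname{Sym}(V)$.*

Let $v,v'$ be fibres of a chart $D$, and let $S\subseteq V$ be finite. The transposition $(v\,v')$ changes neither $S\setminus D$ nor $|S\cap D|$. By Lemma 2, it therefore sends $S$ to a set in the same $G[D]$-orbit. By connectedness, such transpositions generate all finitary permutations of $V$. This proves set-transitivity.

Fix a chart $D\subseteq C$ over a set $A$. Passing to a piece, we may assume that $D$ omits infinitely many fibres. Suppose the action on $V$ is dense in $\operatorname{Sym}(V)$. Index $2^m$ fibres by the subsets of $\{1,\dots,m\}$. Choose $g_i\in G$ so that $g_iD$ contains exactly those whose index contains $i$. Then the stabilizer of $\bigcup_i g_iA$ has at least $2^m$ orbits, contradicting (B).

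By Cameron's theorem we may now identify $V$ with $\mathbb Q$ so that the following holds. The subgroup $P\le G^C$ preserving the cyclic order has index at most 2. It induces a dense subgroup of $\operatorname{Aut}(\mathbb Q,<)$ (the *linear case*) or of $\operatorname{Aut}(\mathbb Q,\mathrm{cyc})$ (the *circular case*).

*Step 2: for rationals $a<b$, the interval $(a,b)$ is a chart in its natural order. In the circular case, the arc $\mathbb Q\setminus[a,b]$ is also a chart.*

The group $G[D]$ fixes infinitely many fibres, so it lies in $P$. It therefore preserves the linear order obtained by cutting the circle at a fibre outside $D$.

This group is transitive on the fibres of $D$ and fixes all the others, so $D$ is convex in that order. It is also transitive on increasing pairs of fibres of the chart, so the two orders on $D$ agree up to reversal. Hence some piece of $D$ is an interval $(a,b)$ with its natural order, up to reversal. Its $P$-translates give all the required charts.

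*Step 3: coordinates.*

Let $\Delta$ be the fibre over $0$, and put $H=G[\Delta]$. Let $J$ range over the intervals $(a,b)$ of Step 2.

If $0,q\in J$, Lemma 2 shows that $G[J]$ induces exactly $|H|$ bijections from $\Delta$ to the fibre over $q$. This set of bijections can only grow with $J$, so it is independent of $J$. Choose one for each $q$.

This identifies $C$ with $\Delta\times\mathbb Q$ so that $G[J]=H\wr\operatorname{Aut}(J,<)$ for all $J$ containing $0$, and hence for all $J$. Since $G$ is closed, $W(H)\le G[C]$.

*Step 4: finite index.*

Write $g\in P$ as $(x,q)\mapsto(g_qx,\bar gq)$. Suppose no break of $\bar g$ separates $p$ and $q$. Then $\bar g$ maps some interval $J\ni p,q$ onto an interval, and $g$ conjugates $G[J]$ onto $G[\bar gJ]$.

Conjugating the elements supported on one fibre shows that $g_q$ normalizes $H$. Conjugating an element $(x,s)\mapsto(x,\alpha s)$ with $\alpha p=q$ shows that $g_qg_p^{-1}\in H$.

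Let $P_0$ consist of the $g\in P$ with $\bar g$ increasing. On $P_0$, the map $g\mapsto g_0H$ is a homomorphism to a finite group, with kernel $W(H)$. In the linear case $P=P_0$, and we are done.

In the circular case, choose $t\in G[\mathbb Q\setminus[-1,1]]$ with $\bar t(2)=-2$. Its break lies to the right of $0$, and $t_0=1$. So $t_q\in H$ to the left of the break, and $t_q\in\sigma H$ to the right, for some $\sigma$ normalizing $H$.

Therefore $\tau_\sigma\in W(H)\,t\,W(H)$, and $R(H,\sigma)\le G[C]\cap P$. Since $R(H,\sigma)$ induces all of $\operatorname{Aut}(\mathbb Q,\mathrm{cyc})$, we have $P=P_0R(H,\sigma)$. Hence
$$|P:R(H,\sigma)|\le|P_0:W(H)|<\infty.\qquad∎$$

We next show that collapsing the cells removes all instability. The *width* of a partial order is the supremum of the sizes of its antichains.

**Lemma 5.** *If $\prec$ is a $G_A$-invariant strict partial order on $X$ with arbitrarily long chains, then some line has finite $\prec$-width.*

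*Proof.* Some $G_A$-orbit contains arbitrarily long chains. Finite $\prec$-intervals have bounded size, as there are finitely many orbits on pairs. So for some $a\in X$ and $g\in G_A$, the set $I=\{x:a\prec x\prec ga\}$ is infinite. We have $I\prec gI\prec g^2I\prec\cdots$.

Suppose $I$ has arbitrarily large antichains. Stacking antichains from these translates gives pairwise nonisomorphic $n$-element posets, one for each composition of $n$. This contradicts (A), so $I$ has finite width.

Among all infinite orbits of groups $G_B$ with $B\supseteq A$, choose an orbit $D$ of least width. This width is finite, because $I$ contains such an orbit. For $x\in D$, the other points of $D$ incomparable with $x$ form a $G_{B\cup\{x\}}$-invariant set of smaller width. That set is therefore finite.

So the incomparability graph on $D$ is locally finite. Distances in it take finitely many values, so its components are finite. The components are totally ordered by $\prec$, since a point comparable with two incomparable points lies on the same side of both. Thus $D$ is a line. ∎

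Let $G^*$ be the group induced on the set $X^*$ of cells. A *finite cover* of $G^*$ is a group with an invariant partition into finite sets, on whose parts it induces $G^*$.

**Lemma 6.** *$G^*$ and all its finite covers are oligomorphic, thin and stable.*

*Proof.* We have $o_n(G^*)\le o_n(G)$. In a finite cover with parts of size at most $s$, at most $s^n$ orbits of $n$-tuples lie above each $G^*$-orbit. So all these groups are oligomorphic and thin.

Suppose $G^*$ is unstable. A formula $\varphi(x,\bar y)$ with the independence property would give $2^m$ types over $m|\bar y|$ points, contradicting (B). So Shelah's dichotomy gives a parameter-definable strict partial order on $X^*$ with arbitrarily long chains.

Pull this order back to $X$, so that every cell is an antichain. Every line contains a chart, which is an infinite subset of one cell. This contradicts Lemma 5.

Finally, suppose a formula orders an infinite indiscernible sequence of $k$-tuples in a finite cover. The $n!$ rearrangements of its first $n$ terms lie in distinct orbits. The projected sequence is indiscernible as a set, so these orbits lie above a single $G^*$-orbit. Thus $n!\le s^{kn}$ for all $n$, which is false. ∎

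## 5. Thin stable groups

We say that a group is *built over* a partition $\mathcal E$ if it is built from trivial groups whose copies have exactly the parts of $\mathcal E$ as domains. If the parts are finite, such a group is hereditarily cellular.

**Proposition 7.** *Let $K$ be a closed, oligomorphic, thin, stable group on $Z$. Let $\mathcal E$ be an invariant partition of $Z$ into finite sets. Then $|K:K^\circ|$ is finite, and $K^\circ$ is built over $\mathcal E$. Hence so is $K$.*

*Proof.* We use induction on $o_2(K)$. If $Z$ is finite, then $K^\circ$ is trivial and we are done. Assume $Z$ is infinite.

*Step 1: if $\bar a\perp\bar b$ and $c\in Z$, then $\bar ac\perp\bar b$ or $\bar a\perp\bar bc$.*

Suppose both fail. Take an independent family $\bar a_1,\dots,\bar a_m,\bar b_1,\dots,\bar b_m$, where each $\bar a_i$ has the strong type of $\bar a$ and each $\bar b_j$ has that of $\bar b$.

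Extend the single tuple $\bar a\bar bc$ to an independent family by adding $m-1$ realizations of each of these two strong types. Those $2m-2$ tuples, together with $\bar a$ and $\bar b$, are independent. By stationarity, for each $i,j$ some element of $K$ carries them to the first family, with $\bar a\mapsto\bar a_i$ and $\bar b\mapsto\bar b_j$. Let $c_{ij}$ be the image of $c$.

If $k\ne i$, then $\bar a_k\perp\bar b_lc_{ij}$. If $l\ne j$, then $\bar a_kc_{ij}\perp\bar b_l$. So $\bar a_k\bar b_lc_{ij}$ has the type of $\bar a\bar bc$ exactly when $(k,l)=(i,j)$. The $c_{ij}$ therefore have $m^2$ distinct types over $m(|\bar a|+|\bar b|)$ points, contradicting (B).

*Step 2: decomposition of $K^\circ$.*

Let $Y_0$ be the union of the finite $K$-orbits. It is finite, and $K^\circ$ fixes it pointwise. On $Z\setminus Y_0$, the relation $x\not\perp y$ is reflexive and symmetric, and Step 1 makes it transitive. Call its classes *blocks*.

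Finite subsets of distinct blocks form an independent family. To see this, let a finite set $S\subseteq Z\setminus Y_0$ contain points $a\perp b$. Adding the other points one at a time by Step 1 gives $S=S_1\sqcup S_2$ with $a\in S_1$, $b\in S_2$ and $S_1\perp S_2$. No block meets both $S_1$ and $S_2$, so induction on $|S|$ applies.

The group $K^\circ$ has finitely many orbits on blocks. Each is infinite, because independent realizations of a strong type lie in distinct blocks. Choose representatives $Y_1,\dots,Y_k$, and put $N_i=(K^\circ)^{Y_i}$. Using elements of $K^\circ$, identify the blocks in the orbit of $Y_i$ with the sets $Y_i\times\{n\}$, $n\in\omega$. Then
$$K^\circ=1_{Y_0}\times\prod_{i=1}^k N_i\wr\operatorname{Sym}(\omega).\tag{5.1}$$
The inclusion $\le$ holds by the choice of identifications. Conversely, an element of the right side preserves the strong type of every tuple within one block. By independence and stationarity, it preserves all strong types.

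By (5.1), each $N_i$ is closed. Also, each part of $\mathcal E$ lies in $Y_0$ or in one block. Otherwise the stabilizer of one of its points would give another of its points an infinite orbit.

*Step 3: the induction.*

Let $P_i$ be the closure of $K^{Y_i}$. Since $Y_i$ is a block, the orbits of $P_i$ on tuples are the traces on $Y_i$ of the orbits of $K$. So $P_i$ is oligomorphic, thin and stable. Moreover $o_2(P_i)<o_2(K)$, because pairs from distinct blocks are lost.

In the same way $N_i$ is oligomorphic. It is closed and normal in $K^{Y_i}$, hence normal in $P_i$. So $P_i^\circ\le N_i\le P_i$.

By induction, $|P_i:P_i^\circ|$ is finite and $P_i^\circ$ is built over the restriction of $\mathcal E$ to $Y_i$. Hence $N_i$ is built over this restriction too. By (5.1), $K^\circ$ is built over $\mathcal E$.

*Step 4: finite index.*

Put $Y=Y_1\cup\dots\cup Y_k$ and $N=1_{Y_0}\times\prod N_i$. A permutation of $Y_0\cup Y$ preserving $Y_0$ acts *diagonally* on $Z$, by acting in the same way on every layer $Y\times\{n\}$. Let $T$ consist of those permutations whose diagonal action lies in $K$. We claim that
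$$K=K^\circ T.\tag{5.2}$$

Any $g\in K$ permutes the $K^\circ$-orbits of blocks. After multiplication by an element of $K^\circ$, it therefore preserves every layer. Say it acts on layer $n$ as $g_n$.

Let $s\in K^\circ$ exchange layers $0$ and $n$. Then $gsg^{-1}s\in K^\circ$ acts on layer $n$ as $g_ng_0^{-1}$. So $g_ng_0^{-1}\in\prod N_i$ for every $n$, which proves (5.2).

The group $T$ permutes $Y_1,\dots,Y_k$. Its finite-index subgroup fixing $Y_0$ pointwise and each $Y_i$ setwise lies between $N$ and $1_{Y_0}\times\prod P_i$. Hence $|K:K^\circ|=|T:N|$ is finite. ∎

## 6. Proof of the theorem

**Lemma 8.** *In the notation for lifts, suppose $\tilde G$ is built over the partition into the sets $\tilde C_a$. Then its lift is built from the groups $B_a$, and $G^*$ is hereditarily cellular.*

*Proof.* Collapsing each $\tilde C_a$ to a point turns the construction of $\tilde G$ into a construction of $G^*$ from $\mathbf 1$.

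Each group $K$ occurring in the construction is a subgroup of $\tilde G$, acting on $\bigsqcup_{a\in S}\tilde C_a$ for some $S\subseteq X^*$. Let $\hat K$ consist of the elements of $\phi^{-1}(K)$ supported on $\bigsqcup_{a\in S}C_a$. Then $\hat K\to K$ is onto, with kernel $\prod_{a\in S}B_a$. So $K\mapsto\hat K$ sends the initial groups to the $B_a$, and preserves finite index and direct products.

Suppose $K=N\wr\operatorname{Sym}(\omega)$. Lift each transposition $(0\,n)$ to $\hat K$, and use this lift to identify the $n$-th copy of the domain with the $0$-th. In these coordinates, $\hat N\wr\operatorname{Sym}(\omega)$ lies in $\Lambda$, maps onto $K$, and contains $\prod_{a\in S}B_a$. It therefore equals $\hat K$. ∎

**(3)⇒(4).** Since $R(H,\sigma)\ge W(H)$, we only need to check that $R(H,\sigma)$ is closed. Consider the permutations $(x,q)\mapsto(g_qx,\bar gq)$ with $\bar g\in\operatorname{Aut}(\mathbb Q,\mathrm{cyc})$, $g_q\in\langle H,\sigma\rangle$ and
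$$g_qg_p^{-1}\in\sigma^{[\bar gp>\bar gq]-[p>q]}H\qquad\text{for all }p,q,$$
where brackets denote truth values 0 or 1. These conditions are closed. They define a group, because $\langle H,\sigma\rangle/H$ is abelian, and this group contains $W(H)$ and $\tau_\sigma$.

Any of its elements can be multiplied by an element of $R(H,\sigma)$ to make $\bar g=1$. All $g_q$ then lie in one coset $\sigma^jH$. Since $\tau_\sigma^2$ acts as $\sigma$ on every fibre, the element lies in $R(H,\sigma)$. So this closed group is $R(H,\sigma)$.

**(4)⇒(1).** A construction uses finitely many initial groups, so we may assume $d<\infty$. A closed group $K$ lies in $\mathcal S_d$ exactly when $U_K(t)=\sum u_n(K)t^n$ is finite for $0<t<1/\gamma_d$. We have
$$U_{W(H)}=\frac1{1-t-\dots-t^{|\Delta|}},\qquad U_{K\times L}=U_KU_L,\qquad U_{K\wr\operatorname{Sym}(\omega)}=\prod_{n\ge1}(1-t^n)^{-u_n(K)}.$$
The last product converges when $0<t<1$ and $U_K(t)<\infty$. Passing to a supergroup cannot increase $u_n$. This proves (1).

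**(1)⇒(2) and (3).** Let $X^*$ be the set of cells, coloured by $G$-orbits. Identify each cell with a fixed representative of its orbit, using an element of $G$. For the cell $C_a$ put
$$F_a=G^{C_a},\qquad B_a=G[C_a].$$
Then $B_a$ is normal in $F_a$. By Proposition 4 and Lemma 2, both are finite-index supergroups of one basic group of fibre size at most $d$. So they satisfy (3), hence lie in $\mathcal S_d$, and they have the properties required in (2).

Let $F_a$ act by translation on the finite set $\tilde C_a=F_a/B_a$. Our identifications give $G\le\Lambda$. Since $G$ is closed, it contains $\prod B_a=\ker\phi$. So $G$ is the lift of $\tilde G=\phi(G)$.

The group $\tilde G$ is a linked cover of $G^*$. The first condition holds by the choice of identifications. For the second, an element of $\tilde G$ supported on $\tilde C_a$ has a preimage in $G$ supported on $C_a$. That preimage lies in $B_a$, so the element is trivial.

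The group $\tilde G$ is also closed. Choosing coset representatives for each $B_a$ in $F_a$ gives a continuous map $\psi:\phi(\Lambda)\to\Lambda$ with $\phi\psi=\mathrm{id}$. Then $\tilde G=\psi^{-1}(G)$ is closed in the closed group $\phi(\Lambda)$.

By Lemma 6 and Proposition 7, $\tilde G$ is built over the partition into the sets $\tilde C_a$. In particular it is hereditarily cellular. Lemma 8 now gives (2) and (3).

**(2)⇒(3).** The hereditarily cellular group $\tilde G$ is stable. It lies in $\mathcal S_1$ by (3)⇒(1), so it is closed, oligomorphic and thin. By Proposition 7 and Lemma 8, $G$ is built from the groups $B_a$. Each $B_a$ lies in $\mathcal S_d$, and so satisfies (3) by the previous implication.

**(4)⇔(5).** The semidirect products in (5) include $\mathbf 1$ and the groups $W(H)$. Their class is closed under finite direct products and wreath products with $\operatorname{Sym}(\omega)$. Both operations preserve inclusions, so (4) implies (5).

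Conversely, such a semidirect product satisfies (2), with $\tilde G=G^*=N$ and $F_a=B_a=\Gamma_a$. Hence it satisfies (4), and so do its closed supergroups. ∎

**The recursive wording of (2).** In [B25] the cover $\tilde G\to G^*$ is required to lie in a class $\mathbf A$. This class is generated from the covers on finite sets by the following step.

Start with a cover $T\to T^*$ and a normal subgroup $N=1_{Y_0}\times\prod_{i=1}^kN_i$ of $T$. Here $Y_0$ is finite, the $N_i$ are hereditarily cellular, and $T$ permutes their domains. Form the group generated by $\prod N_i\wr\operatorname{Sym}(\omega)$ and the diagonal action of $T$, and copy the fibres of the cover to every layer.

This class consists exactly of the finite covers with $\tilde G$ hereditarily cellular. If $T$ is hereditarily cellular, then $N\ge T^\circ$ has finite index in $T$, so the step produces a hereditarily cellular group. Conversely, (5.1) and (5.2) obtain any such cover on an infinite set by one step from a hereditarily cellular $T$. The orbits of $T$ on pairs are the traces of those of $\tilde G$ on $Y_0\cup(Y\times\{0\})$, and the orbit of $((y,0),(y,1))$ is lost. So induction on $o_2$ applies.

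The proof also gives the growth gaps of [B25], and Macpherson's conjecture on primitive groups [M], first proved in [S, Br].

**Corollary.** *Let $G\in\mathcal S_\infty$ act on an infinite set. Then $u_n(G)^{1/n}\to\gamma_d$ for some finite $d$. If $G$ is primitive, it is set-transitive.*

*Proof.* Let $d$ be the largest fibre size of an infinite cell, or $1$ if there is none. The proof above builds $G$ from basic groups of fibre size at most $d$, so $G\in\mathcal S_d$. The matching lower bound is Lemma 2, or simply $u_n\ge1$ when $d=1$.

Suppose $G$ is primitive. If there is only one cell, its fibres are points, and Step 1 of Proposition 4 applies. Otherwise all cells are points, so $G=G^*$ is stable. In (5.1), primitivity then forces $Y_0=\emptyset$, $k=1$ and $|Y_1|=1$. So $G$ is the full symmetric group. ∎
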